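\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of the space of K\"ahler metrics]{Rigidity of the space of K\"ahler metrics on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
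Let $Y$ be a compact normal K\"ahler space, $\om$ a K\"ahler form and $p\geq 1$. We prove that any ball of the Mabuchi space $(\E^p(Y,\om),d_p)$, viewed as an abstract metric space, determines $p$ and the pair $(Y,\{\om\})$ up to complex conjugation. More precisely, every distance preserving bijection between connected open subsets of two such spaces comes from a holomorphic or antiholomorphic isomorphism. No differentiability is assumed. On the way we classify the convex distances whose geodesics include the Mabuchi geodesics, and the order isomorphisms between open sets of potentials.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(Y,\om)$ be a compact K\"ahler manifold and $\HH$ its space of K\"ahler potentials. Mabuchi \cite{Mab87} endowed $\HH$ with an $L^2$ Riemannian metric, and Chen \cite{Che00} showed that it defines a distance $d_2$. Darvas \cite{Dar15} introduced the $L^p$ analogues $d_p$, $p\geq1$, and identified the completion of $(\HH,d_p)$ with the finite energy class $\E^p(Y,\om)$. Di Nezza and Guedj \cite{DG18} carried this theory over to compact normal K\"ahler spaces (see also \cite{Dar17}), and used it to characterize the singular Fano varieties which carry a unique K\"ahler--Einstein metric.

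These metric spaces are now the usual setting for the study of canonical metrics, and one would like to know how much of $Y$ they remember. At first sight the answer should be: very little. The curvature tensor of $\HH$ is parallel and is given by Poisson brackets \cite{Mab87,Sem92,Don99}, so it only sees the symplectic manifold $(Y,\om)$. It is the same for all elliptic curves of a given area, or for all smooth hypersurfaces of a given dimension and degree. Lempert \cite{Lem19} showed that the differential of a local Riemannian isometry of $\HH$ comes from a symplectic or antisymplectic map, and that in the real analytic category such maps do integrate to local isometries. Darvas \cite{Dar21} then proved that \emph{global} Riemannian isometries of $\HH$ come from holomorphic or antiholomorphic maps, and that $\E^2$ has no local symmetries.

In these classification results $Y$ is smooth, $p=2$, and the isometry is a differentiable map of $\HH$. They do not apply to isometries of the metric spaces $\E^p$, which have no a priori reason to send a single smooth potential to a bounded one. The purpose of this article is to solve the metric problem, for all $p$, on singular spaces, and locally.

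From now on $Y,Y'$ are compact connected normal spaces of positive dimension, with K\"ahler forms $\om,\om'$. We denote by $E$ the Monge--Amp\`ere energy, normalized by $E(u+c)=E(u)+c$. An \emph{isomorphism of ratio} $\kappa>0$ is a pair $(\phi,g)$, where $\phi:Y\to Y'$ is a holomorphic or antiholomorphic isomorphism, $g\in C^\infty(Y',\R)$, and
$$
\phi^*(\om'+dd^cg)=\pm\kappa\,\om ,
$$
the sign being $+$ when $\phi$ is holomorphic and $-$ otherwise.

\medskip

\noindent{\bf Theorem A.}
{\it Let $p,q\in[1,\infty)$, let $U\subset\E^p(Y,\om)$ and $U'\subset\E^q(Y',\om')$ be nonempty connected open sets, and let $F:U\to U'$ be a distance preserving bijection. Then $p=q$, and there is an isomorphism $(\phi,g)$ of ratio $1$ such that either
$$
F(u)=u\circ\phi^{-1}+g\qquad\text{for all }u\in U,
$$
or $p=2$ and $F(u)=u\circ\phi^{-1}+g-2E(u)$ for all $u\in U$.}

\medskip

All these maps are global isometries. Thus one ball of $\E^p(Y,\om)$, however small, determines the variety and its K\"ahler class up to conjugation. This is a counterpart of Royden's theorem on the Teichm\"uller metric \cite{Roy71}. It follows that distance preserving bijections of $\HH$ are automatically smooth, and we obtain the full isometry group (Corollary \ref{cor:group}). To our knowledge Theorem A is new for every $p$, even for global isometries and for smooth $Y$.

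When $p>1$ the Mabuchi geodesics are the only metric geodesics, and it turns out that they already determine the variety:

\medskip

\noindent{\bf Theorem B.}
{\it With $U,U'$ as above, let $F:U\to U'$ be a locally bi-Lipschitz homeomorphism which sends parametrized Mabuchi geodesics to parametrized Mabuchi geodesics. Then $p=q$ and
$$
F(u)=\kappa\,u\circ\phi^{-1}+g+\beta E(u),
$$
where $(\phi,g)$ is an isomorphism of ratio $\kappa$ and $\beta\neq-\kappa$ is a constant.}

\medskip

There are two steps in the proof. The first is a holonomy theorem. To a pair of potentials is attached a nonincreasing function $\lambda(u,v)\in L^p(0,1)$, the rearrangement of the velocity of the geodesic from $u$ to $v$ \cite{Ber18}. Darvas \cite{Dar15} and Lempert \cite{Lem22a} have built distances and action functionals on $\HH$ out of rearrangement invariant norms and Lagrangians. We show that there are no other convex distances compatible with the Mabuchi geodesics. We call \emph{gauge} a Lipschitz, possibly signed and asymmetric, distance which is linear along geodesics and convex (Definition \ref{def:gauge}).

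\medskip

\noindent{\bf Theorem C.}
{\it The gauges on a geodesically convex open subset of $\E^p(Y,\om)$ are exactly the functions $\Lambda(\lambda(u,v))$, where $\Lambda$ is a continuous, sublinear, rearrangement invariant functional on $L^p(0,1)$.}

\medskip

The finite dimensional models for this statement are the theorems of Szab\'o \cite{Sza81} on Berwald metrics and of Lytchak \cite{Lyt12} on affine maps. The passage from Hamiltonian invariance to rearrangement invariance goes back to Katok \cite{Kat73}; see also \cite{OW05,Lem22b}. Theorem C only requires computations at smooth potentials of \emph{one} of the two spaces. This is how we avoid any regularity assumption on $F$. It implies that $F$, suitably normalized, preserves the order relation between potentials. The second step recovers the variety from this relation:

\medskip

\noindent{\bf Theorem D.}
{\it Let $F$ be a homeomorphism between nonempty connected open subsets of $\E^p(Y,\om)$ and $\E^p(Y',\om')$ such that $u\leq v\Leftrightarrow F(u)\leq F(v)$. Then $F(u)=\kappa\,u\circ\phi^{-1}+g$ for some isomorphism $(\phi,g)$ of ratio $\kappa$.}

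\medskip

This is a plurisubharmonic analogue of the description by Artstein-Avidan and Milman \cite{AM09} of the order isomorphisms of convex functions. The way points are recovered follows an idea of Kaplansky \cite{Kap47}. We do not consider here isometric embeddings whose image is not open, nor classes which are merely big.

\smallskip

{\it Section \ref{sec:space}} collects what we need on $\E^p$ and constructs $\lambda$. {\it Theorem C} is proved in {\it Section \ref{sec:holonomy}} and {\it Theorem D} in {\it Section \ref{sec:order}}. {\it Theorems A} and {\it B} are deduced in {\it Section \ref{sec:rigidity}}.

\section{The space of finite energy potentials}\label{sec:space}

\subsection{Known results}

We set $n=\dim Y$, $dd^c=i\partial\bar\partial$, $\om_u=\om+dd^cu$ and $\MA(u)=\om_u^n/\int_Y\om^n$. The space $\HH$ consists of the smooth functions $u$ for which $\om_u$ is a K\"ahler form, both conditions being understood in local embeddings. We write $\E^p=\E^p(Y,\om)$ and
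$$
I_p(u,v)^p=\frac12\int_Y|u-v|^p\,\big(\MA(u)+\MA(v)\big).
$$
The largest $\om$-psh function below $u$ and $v$ is denoted by $P(u,v)$, and $[a,b]=\{w\in\E^p:\ a\leq w\leq b\}$. The word \emph{geodesic} refers to the Mabuchi geodesic $(u_t)_{0\le t\le1}$, which is the upper envelope of the subgeodesics lying below its end points.

The first three facts below are established in \cite[Sections 1--4]{DG18}; see also \cite{Dar17,DNL20}.

\begin{itemize}
\item[(E1)] $(\E^p,d_p)$ is a complete metric space. One has $C^{-1}I_p\leq d_p\leq CI_p$ and $d_1(u,v)\leq d_p(u,v)\leq\|u-v\|_\infty$. A monotone sequence which converges almost everywhere to an element of $\E^p$ converges for $d_p$. Convergence for $d_p$ implies convergence in $L^1$.

\item[(E2)] Along a geodesic $E$ is affine and $d_p(u_s,u_t)=|t-s|\,d_p(u_0,u_1)$. Adding an affine function of $t$ to a geodesic gives a geodesic. If $u_0,u_1\in\HH$, then $d_p(u_0,u_1)^p=\int_Y|\dot u_0|^p\,\MA(u_0)$.

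\item[(E3)] $d_1(u,v)=E(u)+E(v)-2E(P(u,v))$. In particular $E(v)-E(u)\leq d_1(u,v)$, with equality if and only if $u\leq v$. The interval $[P(u,v),\max(u,v)]$ has $d_p$-diameter at most $Cd_p(u,v)$.

\item[(E4)] If $(u_t),(v_t)$ are geodesics, then $t\mapsto d_p(u_t,v_t)$ is convex. In particular balls are geodesically convex. For $p>1$, every constant speed metric geodesic is a Mabuchi geodesic.

\item[(E5)] Every $\om$-psh function is the limit of a strictly decreasing sequence in $\HH$.

\item[(E6)] If $u_0,u_1\in\HH$, then $(x,t)\mapsto u_t(x)$ is of class $C^{1,1}_{\rm loc}$ on $Y^\reg\times[0,1]$, and $|u_t-u_s|\leq|t-s|\,\|u_1-u_0\|_\infty$.
\end{itemize}

On K\"ahler manifolds the convexity in (E4) is proved in \cite{BDL17,CC18}, and the uniqueness follows from the uniform convexity inequalities of \cite{DL20}. These inequalities only involve distances between points on geodesics. They pass to $Y$ just as the CAT(0) inequality does in \cite[Section 4]{DG18}: one perturbs $\om$ to a K\"ahler form on a resolution, and takes decreasing limits. Property (E5) is due to \cite{BK07} for smooth $Y$ and to \cite{CGZ13} for Hodge forms. In general it follows from the continuous approximation theorem of Cho and Choi \cite{ChC25} together with Richberg's theorem \cite{Ric68}. The regularity in (E6) is \cite[Theorem 1.1]{CM21}.

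For every proper analytic subset $Z\subset Y$ we fix an $\om$-psh function $\psi_Z$ which is smooth outside $Z$ and tends to $-\infty$ along $Z$. It is obtained by patching functions $\log\sum|f_j|^2$ and multiplying by a small constant. We freely subtract constants from $\psi_Z$.

\subsection{Short geodesics}

We shall compute in the spaces
$$
\DD=\R+C_c^\infty(Y^\reg,\R),\qquad \HH_0=\HH\cap\DD .
$$
Note that $\DD$ is dense in $L^p(\MA(u))$ for all $u\in\HH$.

\begin{lem}\label{lem:dense}
The set $\HH_0$ is dense in $\E^p$. If $U\subset\E^p$ is open and connected, then any two points of $\HH_0\cap U$ (resp.\ $\HH\cap U$) are joined by a polygonal path in $\HH_0\cap U$ (resp.\ $\HH\cap U$).
\end{lem}

\begin{proof}
Let $v\in\HH$, $\psi=\psi_{Y^\sing}\leq v$ and $c<\min v$. As $\e$ decreases to $0$, the function $\max((1-\e)v+\e\psi,c)$ increases to $v$ on $Y^\reg$. Using a regularized maximum, we can approximate it uniformly by elements of $\HH_0$. Density then follows from (E1) and (E5). By (E3) the linear segment between $u$ and $v$ has diameter at most $Cd_p(u,v)$. The second assertion follows by covering a path in $U$ with small balls.
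\end{proof}

\begin{lem}\label{lem:first}
Let $u\in\HH$. Assume that each of the paths $(v_t)$, $(w_t)$ is either a geodesic from $u$ to a point of $\HH$, or of the form $u+tf$ with $f\in\DD$. Then
$$
\lim_{t\to0^+}t^{-1}I_p(v_t,w_t)=\|\dot v_0-\dot w_0\|_{L^p(\MA(u))}.
$$
\end{lem}

\begin{proof}
By (E6), the functions $(v_t-w_t)/t$ are uniformly bounded and converge locally uniformly on $Y^\reg$ to the continuous function $\dot v_0-\dot w_0$. The probability measures $\MA(v_t)$ and $\MA(w_t)$ converge weakly to $\MA(u)$, which does not charge $Y^\sing$.
\end{proof}

If $\om_u=i\sum u_{j\bar k}\,dz_j\wedge d\bar z_k$ on $Y^\reg$, we set
$$
\Gamma_u(f,g)={\rm Re}\sum u^{j\bar k}\,\partial_jf\,\partial_{\bar k}g .
$$
A smooth path in $\HH_0$ is a subgeodesic if and only if $\ddot u_t\geq\Gamma_{u_t}(\dot u_t,\dot u_t)$.

We say that a family in $\DD$ is \emph{bounded} if it is bounded in every $C^k$ norm and its differentials are supported in a fixed compact subset of $Y^\reg$. For a family in $\HH_0$ we require moreover that $\om_u\geq c\,\om$ for a fixed $c>0$.

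\begin{lem}\label{lem:second}
Let $u\in\HH_0$ and $f\in\DD$ range over bounded families, and let $h=\eta f$ with $\eta>0$ small. The geodesic from $u$ to $u+h$ satisfies
$$
\Big|u_t-u-th+\frac{t(1-t)}2\,\Gamma_u(h,h)\Big|\leq C\eta^3\,t(1-t).
$$
\end{lem}

\begin{proof}
The path $w_t=u+th-\frac12t(1-t)\Gamma_u(h,h)$ lies in $\HH_0$. It satisfies $\ddot w_t=\Gamma_u(h,h)$ and $\Gamma_{w_t}(\dot w_t,\dot w_t)=\Gamma_u(h,h)+O(\eta^3)$. For $C$ large, $w_t-C\eta^3t(1-t)$ is thus a subgeodesic, which gives the lower bound.

The path $W_t=w_t+C\eta^3t(1-t)$ satisfies $\ddot W_t<\Gamma_{W_t}(\dot W_t,\dot W_t)$. Suppose that $u_t(x)-W_t(x)$ has a positive maximum. It is reached at a point $(x,t)$ with $0<t<1$. If $x\in Y^\reg$, then $\om+dd^cW\geq0$ at this point, where $W$ is viewed as a function on the product of $Y$ with a strip. This contradicts the strict inequality. If $x\in Y^\sing$, then $t\mapsto u_t(x)-W_t(x)$ is strictly convex, which is again a contradiction.
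\end{proof}

\subsection{The spectrum of a pair of potentials}

Let $\MM^p$ be the cone of nonincreasing functions in $L^p(0,1)$. The nonincreasing rearrangement of a function $f$ on a probability space is denoted by $f^*$; the map $f\mapsto f^*$ is $1$-Lipschitz for $L^p$ norms. For $f,g\in\MM^p$ we set $\check f(a)=-f(1-a)$, and we write $f\prec g$ if
$$
\int_0^af\leq\int_0^ag\quad\text{for all }a\in[0,1],\quad\text{with equality for }a=1 .
$$
A continuous, sublinear, rearrangement invariant functional $\Lambda$ on $L^p(0,1)$ is monotone for $\prec$. Indeed its restriction to $\MM^p$ is a supremum of functionals $f\mapsto\int kf$ with $k$ nonincreasing, and each of these is monotone by Hardy's lemma.

\begin{prop}\label{prop:spectrum}
There is a Lipschitz map $\lambda:\E^p\times\E^p\to\MM^p$ such that, for $u,v\in\HH$, $\lambda(u,v)$ is the rearrangement on $(Y,\MA(u))$ of the initial velocity of the geodesic from $u$ to $v$. It has the following properties.
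\begin{enumerate}
\item[(i)] $\|\lambda(u,v)\|_p=d_p(u,v)$, $\ \int\lambda(u,v)=E(v)-E(u)$, $\ \lambda(u,v+c)=\lambda(u,v)+c$ and $\lambda(v,u)=\check\lambda(u,v)$. Moreover $u\leq v$ if and only if $\lambda(u,v)\geq0$.
\item[(ii)] $\lambda(u_s,u_t)=(t-s)\lambda(u_0,u_1)$ along a geodesic, for $s\leq t$.
\item[(iii)] $\lambda(u,w)\prec\lambda(u,v)+\lambda(v,w)$.
\item[(iv)] $\lambda(u_t,v_t)\prec t\,\lambda(u_1,v_1)$ for geodesics with $u_0=v_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u,v\in\HH$. By (E2) we have
\begin{equation}\label{eq:law}
\int_0^1|\lambda(u,v)-\tau|=d_1(u,v-\tau)\qquad\text{for all }\tau\in\R .
\end{equation}
These integrals determine $\lambda(u,v)$. The formula for $\lambda(v,u)$ follows, since $d_1(v,u+\tau)=d_1(u,v-\tau)$. Taking $\tau$ very negative and using (E3), we get $\int\lambda(u,v)=E(v)-E(u)$.

Let $(v_t),(w_t)$ be the geodesics from $u$ to $v,w\in\HH$. Lemma \ref{lem:first}, (E1) and (E4) yield
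$$
\|\lambda(u,v)-\lambda(u,w)\|_p\leq\|\dot v_0-\dot w_0\|_{L^p(\MA(u))}\leq C\limsup_{t\to0}t^{-1}d_p(v_t,w_t)\leq Cd_p(v,w).
$$
By symmetry $\lambda$ is also Lipschitz in the first variable, so it extends to $\E^p\times\E^p$. The identities in (i) and \eqref{eq:law} extend by continuity, and the last assertion of (i) follows from (E3).

Property (ii) follows from \eqref{eq:law} and (E2), applied to the geodesic $u_t-t\tau$. Finally $\int_0^af=\inf_\tau\big(a\tau+\int(f-\tau)_+\big)$ for $f\in\MM^p$, so that
$$
\int_0^a\lambda(u,v)=\inf_{\tau\in\R}\Big(a\tau+\tfrac12\big[d_1(u,v-\tau)+E(v)-E(u)-\tau\big]\Big).
$$
Thus (iii) follows from $d_1(u,w-\tau-\tau')\leq d_1(u,v-\tau)+d_1(v,w-\tau')$, and (iv) from $d_1(u_t,v_t-t\tau)\leq t\,d_1(u_1,v_1-\tau)$.
\end{proof}

Lemma \ref{lem:second} shows that $t^{-1}\lambda(u,u+tf)\to f^*$ for $u\in\HH_0$ and $f\in\DD$. Hence for any nonempty open set $U$,
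\begin{equation}\label{eq:densecone}
\{c\,\lambda(u,v):\ c>0,\ u,v\in U\}\quad\text{is dense in }\MM^p .
\end{equation}

\section{Gauges and holonomy}\label{sec:holonomy}

In this section $U\subset\E^p$ is nonempty, open and geodesically convex.

\begin{defi}\label{def:gauge}
A gauge on $U$ is a function $\delta:U\times U\to\R$ such that
\begin{itemize}
\item[(G1)] $\delta(u,w)\leq\delta(u,v)+\delta(v,w)$, and $|\delta|\leq Cd_p$ for some $C>0$;
\item[(G2)] $\delta(u_s,u_t)=(t-s)\,\delta(u_0,u_1)$ along every geodesic, for $s\leq t$;
\item[(G3)] $\delta(u_t,v_t)\leq t\,\delta(u_1,v_1)$ for all geodesics with $u_0=v_0$.
\end{itemize}
\end{defi}

By Proposition \ref{prop:spectrum} and the monotonicity for $\prec$, the functions $\Lambda\circ\lambda$ of Theorem C are gauges. We now fix a gauge $\delta$ and prove the converse. By (G1), $\delta$ is Lipschitz in each variable for $d_p$, hence for the uniform norm.

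\subsection{The infinitesimal gauge}

Error terms in this subsection and the next are uniform when $f,g$ range over bounded families in $\DD$, and $u$ over a bounded family in $\HH_0$ at positive distance from the complement of $U$.

\begin{lem}\label{lem:L}
For each $u\in\HH_0\cap U$ there is a Lipschitz sublinear functional $L_u$ on $L^p(\MA(u))$ such that
\begin{equation}\label{eq:L}
\delta(u,u+tf)=tL_u(f)+O(t^2)\qquad\text{for }f\in\DD,\ t\to0^+ .
\end{equation}
If $(u_t)$ is the geodesic from $u$ to $v\in\HH\cap U$, then $\delta(u,v)=L_u(\dot u_0)$.
\end{lem}

\begin{proof}
Let $0<s<t$. By Lemma \ref{lem:second}, the geodesic from $u$ to $u+tf$ is, at time $s/t$, uniformly within $O(st)$ of $u+sf$. It follows from (G2) that
$$
\big|s^{-1}\delta(u,u+sf)-t^{-1}\delta(u,u+tf)\big|\leq Ct .
$$
This proves \eqref{eq:L}. Lemma \ref{lem:first} gives $|L_u(f)-L_u(g)|\leq C\|f-g\|_{L^p(\MA(u))}$, so $L_u$ extends to $L^p(\MA(u))$.

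The same lemma and (G2) give $|\delta(u,v)-L_u(f)|\leq C\|\dot u_0-f\|_{L^p(\MA(u))}$ for all $f\in\DD$, whence the last assertion. Since \eqref{eq:L} is uniform, $L_{u+tf}(g)$ is continuous in $t$. Therefore
\begin{equation}\label{eq:diff}
\lim_{t\to0^+}t^{-1}\delta(u+tf,u+tg)=L_u(g-f).
\end{equation}
The triangle inequality now yields $L_u(g)\leq L_u(f)+L_u(g-f)$. Positive homogeneity is clear.
\end{proof}

\subsection{Parallel transport}

Let $u^t=u+tg$ be a linear segment in $\HH_0$. The parallel transport of $f\in\DD$ for the Mabuchi connection is the solution of
$$
\dot f^t=\Gamma_{u^t}(g,f^t),\qquad f^0=f .
$$
Thus $f^t=f\circ\Psi_t^{-1}$, where $\Psi_t$ is the flow of the time dependent vector field $-\Gamma_{u^t}(g,\cdot)$, which has compact support in $Y^\reg$. Cartan's formula gives $\Psi_t^*\om_{u^t}=\om_u$. In particular the law of $f^t$ under $\MA(u^t)$ does not depend on $t$.

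\begin{prop}\label{prop:parallel}
If the segment $(u^t)$ lies in $U$, then $L_{u^t}(f^t)$ does not depend on $t$.
\end{prop}

\begin{proof}
We first claim that for $u\in\HH_0\cap U$ and $f,g\in\DD$,
\begin{equation}\label{eq:key}
L_{u+\e g}(f)\geq L_u\big(f-\e\,\Gamma_u(g,f)\big)-C\e^{3/2}.
\end{equation}
Set $h_1=\e g$, $h_2=\e g+\e^{3/2}f$ and $\ell_i=h_i-\frac12\Gamma_u(h_i,h_i)\in\DD$. Let $(v_t)$ and $(w_t)$ be the geodesics from $u$ to $u+h_1$ and to $u+h_2$. By Lemma \ref{lem:second},
$$
v_t=u+t\ell_1+O(t\e^3+t^2),\qquad w_t=u+t\ell_2+O(t\e^3+t^2).
$$
It follows from (G3) and \eqref{eq:diff} that
$$
\delta(u+h_1,u+h_2)\geq\limsup_{t\to0^+}t^{-1}\delta(v_t,w_t)\geq L_u(\ell_2-\ell_1)-C\e^3 .
$$
The left hand side equals $\e^{3/2}L_{u+\e g}(f)+O(\e^3)$ by \eqref{eq:L}, while
$$
\ell_2-\ell_1=\e^{3/2}\big(f-\e\,\Gamma_u(g,f)\big)+O(\e^3).
$$
Dividing by $\e^{3/2}$ proves \eqref{eq:key}.

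We apply \eqref{eq:key} at the point $u^t$ to the function $f^{t+\e}$. Since $f^{t+\e}-\e\,\Gamma_{u^t}(g,f^{t+\e})=f^t+O(\e^2)$, we obtain
$$
L_{u^{t+\e}}(f^{t+\e})\geq L_{u^t}(f^t)-C\e^{3/2}.
$$
Summing over fine subdivisions shows that $L_{u^t}(f^t)$ is nondecreasing. The same holds for the reversed segment, so it is constant.
\end{proof}

\subsection{Rearrangement invariance}

Fix $u\in\HH_0\cap U$ and let $\{\cdot,\cdot\}$ be the Poisson bracket of $(Y^\reg,\om_u)$.

\begin{prop}\label{prop:ham}
The functional $L_u$ is invariant under Hamiltonian diffeomorphisms with compact support in $Y^\reg$.
\end{prop}

\begin{proof}
Let $f,g,h\in\DD$. We transport $f$ around the parallelogram with vertices $u$, $u+\e g$, $u+\e g+\e h$, $u+\e h$. By the formula for the curvature of the Mabuchi connection \cite{Mab87,Don99}, which is a local computation on $Y^\reg$, the result is
$$
f+c\,\e^2\{\{g,h\},f\}+O(\e^3),
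$$
where $c\neq0$ is a numerical constant. By Proposition \ref{prop:parallel}, $L_u$ takes the same value on this function as on $f$.

Let $L'(f;\xi)$ be the one-sided derivative of the convex function $L_u$ at $f$ in the direction $\xi$. It is sublinear in $\xi$, so the directions with $L'(f;\xi)=L'(f;-\xi)=0$ form a vector space $N_f$. We have just seen that $N_f$ contains $\{\{g,h\},f\}$; the two signs are obtained by exchanging $g$ and $h$.

Every $k\in C_c^\infty(Y^\reg)$ of mean zero is a finite sum of brackets $\{g,h\}$. Indeed $Y^\reg$ is connected, so $k$ is a finite sum of functions of mean zero supported in Darboux boxes. Each of these is a sum of partial derivatives of functions supported in the box, and such a derivative is a bracket with a truncated coordinate function. Hence $\{k,f\}\in N_f$.

The condition on the mean can be removed by subtracting from $k$ a function which commutes with $f$. We use a constant if $Y$ is smooth, and otherwise a bump function supported where $f$ is constant. Thus if $(\Phi_t)$ is a compactly supported Hamiltonian isotopy, the Lipschitz function $t\mapsto L_u(f\circ\Phi_t^{-1})$ has zero right derivative everywhere, and is constant. The invariance extends from $\DD$ to $L^p(\MA(u))$ by continuity.
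\end{proof}

\begin{cor}\label{cor:law}
The number $L_u(f)$ only depends on the law of $f$ under $\MA(u)$.
\end{cor}

\begin{proof}
This is the argument of Katok's basic lemma \cite{Kat73}, which we recall. Divide a Darboux box into equal small cubes. The union of two adjacent cubes is the product of a rectangle in a symplectic coordinate plane with a cube in the other variables. A compactly supported Hamiltonian isotopy of the rectangle exchanges its two halves, up to a set of arbitrarily small area. Cutting off the Hamiltonian in the other variables, we exchange the two cubes up to a set of arbitrarily small volume, without moving the other points.

If $f$ is constant on each cube, Proposition \ref{prop:ham} and the continuity of $L_u$ show that $L_u(f)$ is unchanged when the values of $f$ on the cubes are permuted. By approximation, $L_u$ is invariant under all rearrangements supported in a Darboux box.

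Using chains of overlapping boxes, we can then exchange any two disjoint sets of equal measure, after cutting them into small pieces. Two simple functions with the same law differ by finitely many such exchanges, and the general case follows by approximation.
\end{proof}

\begin{proof}[Proof of Theorem C]
The probability space $(Y,\MA(u))$ is isomorphic to $(0,1)$. By Corollary \ref{cor:law} we have $L_u(f)=\Lambda_u(f^*)$, where $\Lambda_u$ is continuous, sublinear and rearrangement invariant on $L^p(0,1)$. Parallel transport preserves laws, so Proposition \ref{prop:parallel} and Lemma \ref{lem:dense} show that $\Lambda_u=\Lambda$ does not depend on $u\in\HH_0\cap U$. By Lemma \ref{lem:L}, $\delta=\Lambda\circ\lambda$ on pairs of points of $\HH_0\cap U$, hence on $U\times U$ by continuity.
\end{proof}

\begin{cor}\label{cor:affine}
A Lipschitz function $e:U\to\R$ which is affine along geodesics is of the form $cE+c'$.
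\end{cor}

\begin{proof}
The function $e(v)-e(u)$ is an antisymmetric gauge. By \eqref{eq:densecone} the corresponding $\Lambda$ is odd, hence linear. Being rearrangement invariant, it is a multiple of the integral.
\end{proof}

\section{Order isomorphisms}\label{sec:order}

\subsection{Order and topology}

For $u,v\in\E^p$ we write $u\ll v$ if there is a continuous $\om$-psh function $k$ with $u<k\leq v$ on $Y$. Note that $k-u$ is then bounded below by a positive constant.

\begin{lem}\label{lem:interior}
One has $u\ll v$ if and only if $u$ is an interior point of $\{w\in\E^p:\ w\leq v\}$. On the other hand $\{w\in\E^p:\ w\geq v\}$ has empty interior.
\end{lem}

\begin{proof}
If $u<k\leq v$ and $w_j\to u$ in $\E^p$, then $w_j<k$ for large $j$ by (E1) and Hartogs' lemma. The converse follows from (E5) and (E1).

If $\{w\geq v\}$ had an interior point, it would have one, say $k$, in $\HH$. Choose $x$ with $v(x)>-\infty$ and normalize $\psi_x\leq k$. As $\e$ decreases to $0$, the functions $\max((1-\e)k+\e\psi_x,v-1)$ increase to $k$ outside $x$, so they converge to $k$ in $\E^p$. But they are smaller than $v$ at $x$.
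\end{proof}

\begin{cor}\label{cor:noreverse}
No homeomorphism $F$ between nonempty open subsets of two spaces $\E^p$ satisfies $u\leq v\Leftrightarrow F(u)\geq F(v)$.
\end{cor}

\begin{proof}
If $u\in\HH$, then $u\ll u+\e$. So $F(u)$ would be interior to $\{w\geq F(u+\e)\}$.
\end{proof}

Given $a\ll b$, we set $\cA=\{v\in\E^p:\ a\ll v\ll b\}$, and we let $\cC$ be the set of continuous elements of $\cA$. The set $\cA$ is stable under $\max$ and contains $[v,w]$ whenever it contains $v$ and $w$. If $v\in\cA$, then $v+c\in\cA$ for small $|c|$. Moreover $v$ lies strictly above some element of $\cC$, and $v$ is the limit of a strictly decreasing sequence in $\cC$.

\begin{lem}\label{lem:well}
Let $w_0\in\cC$ and $w_1\in\cA$. Let $N$ be a neighborhood of a point $x$, and let $h$ be a germ of continuous $\om$-psh function at $x$ with $h(x)=w_0(x)$. Then there is $v\in\cC$ such that $v=h$ near $x$ and $v>w_1$ outside $N$.
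\end{lem}

\begin{proof}
Choose $k\in\cC$ with $k>\max(w_0,w_1)$, and $\eta>0$ with $w_0-\eta\in\cC$. Shrinking $N$, we can assume that $w_0-\eta<h<k$ on $\overline N$. Normalize $\psi_x\leq k$. For small $\e$, the function $k_\e=(1-\e)k+\e\psi_x$ exceeds $\max(w_0,w_1)$ outside $N$, and exceeds $h$ on $\partial N$. We set $v=\max(k_\e,h)$ in $N$ and $v=k_\e$ outside $N$. This is a continuous $\om$-psh function lying in $[w_0-\eta,k]$.
\end{proof}

In particular $\cA$ has the following separation property:
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{if }x\neq x_1\text{ and }w,w_1\in\cA,\text{ then some }v\in\cA\text{ satisfies}\\
v(x)<w(x)\quad\text{and}\quad v(x_1)>w_1(x_1).
\end{gathered}
\end{equation}

\subsection{Recovering the points}

Let $F:U\to U'$ be as in Theorem D. We write $Fv$ for $F(v)$. By Lemma \ref{lem:interior}, $F$ and $F^{-1}$ preserve the relation $\ll$. Fix $u\in\HH\cap U$, and set $a=u-r$, $b=u+r$. For small $r>0$ we have $[a,b]\subset U$ and $[Fa,Fb]\subset U'$, by (E3). Then $F$ maps $[a,b]$ onto $[Fa,Fb]$ and commutes with $\max$ on this interval.

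Let $\cA,\cC$ be the sets attached to $a\ll b$, and $\cA',\cC'$ those attached to $Fa\ll Fb$. We have $F(\cA)=\cA'$. In this subsection and the next we do not use that $a$ and $b$ are smooth, so the two spaces play symmetric roles.

\begin{prop}\label{prop:points}
There is a homeomorphism $\phi:Y\to Y'$ such that for all $x\in Y$ and $v,w\in\cA$,
\begin{equation}\label{eq:points}
v(x)<w(x)\iff Fv(\phi(x))<Fw(\phi(x)).
\end{equation}
Moreover $F(\cC)=\cC'$.
\end{prop}

\begin{proof}
Fix $x\in Y$ and $w\in\cA$. The set $J=\{v\in\cA:\ v(x)<w(x)\}$ is stable under $\max$. We claim that there is $y\in Y'$ such that $Fv(y)<Fw(y)$ for all $v\in J$.

Otherwise, for each $y$ there is $v\in J$ with $Fv(y)\geq Fw(y)$. Choose $v_1\in J$ with $v\ll v_1$. There is a continuous function $k'$ with $Fv<k'\leq Fv_1$. Since $Fw$ is upper semicontinuous, $Fw<Fv_1$ near $y$. Taking a finite cover of $Y'$ and the maximum of the corresponding functions $v_1$, we find $v_2\in J$ with $Fv_2\geq Fw$. Then $v_2\geq w$, which is absurd. This proves the claim.

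The claim for $F^{-1}$, $y$ and $Fw$ provides $x_1\in Y$ such that for all $v\in\cA$,
$$
v(x)<w(x)\ \Longrightarrow\ Fv(y)<Fw(y)\ \Longrightarrow\ v(x_1)<w(x_1).
$$
By \eqref{eq:sep} we have $x_1=x$, so both implications are equivalences.

Let $y_1$ be a point obtained in the same way from $x$ and some $w_1\geq w$. Then $Fv(y)<Fw(y)$ implies $Fv(y_1)<Fw_1(y_1)$, so $y_1=y$ by \eqref{eq:sep}. Any two elements of $\cA$ have an upper bound in $\cA$. Hence $y=\phi(x)$ is uniquely determined and does not depend on $w$. This proves \eqref{eq:points}. The same construction for $F^{-1}$ gives the inverse of $\phi$.

Let $w\in\cC$ and $y=\phi(x)$. For small $\eta>0$, the potential $v=F^{-1}(Fw-\eta)$ lies in $\cA$, and $v(x)<w(x)$ by \eqref{eq:points}. Choose a small $\e>0$ with $v(x)<w(x)-\e$. Since $w-\e\ll w$, there is a continuous $k'$ with $F(w-\e)<k'\leq Fw$. Then $k'(y)>Fw(y)-\eta$. It follows that $Fw$ is lower semicontinuous, hence continuous. By symmetry $F(\cC)=\cC'$.

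Finally the sets $\{v<w\}$ with $v,w\in\cC$ form a basis of the topology of $Y$, by Lemma \ref{lem:well}. The same holds on $Y'$, and $\phi$ exchanges the two bases.
\end{proof}

The set $D=\{(x,v(x)):\ x\in Y,\ v\in\cC\}$ is open in $Y\times\R$, and its fibres are intervals. Define $D'$ similarly. By \eqref{eq:points} there is a function $H$ on $D$, strictly increasing in the second variable, such that
\begin{equation}\label{eq:H}
Fv(\phi(x))=H(x,v(x))\qquad\text{for all }v\in\cC .
\end{equation}
The map $(x,s)\mapsto(\phi(x),H(x,s))$ is a bijection from $D$ to $D'$. It is a homeomorphism, because it and its inverse preserve the regions lying between two graphs over an open set. Lemma \ref{lem:well} shows that
\begin{equation}\label{eq:germs}
\begin{gathered}
\text{a continuous germ $h$ with graph in $D$ is $\om$-psh if and only if}\\
\text{the germ }\ \phi(x)\mapsto H(x,h(x))\ \text{ is $\om'$-psh.}
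\end{gathered}
\end{equation}

\subsection{Recovering the complex structure}

In what follows $\rho,\rho'$ denote local potentials of $\om,\om'$.

\begin{lem}\label{lem:Haffine}
There are a constant $\kappa>0$ and a continuous function $B$ on $Y$ such that $H(x,s)=\kappa s+B(x)$.
\end{lem}

\begin{proof}
For small $|c|$, define $H_c$ locally on $D$ by $H(x,H_c(x,s))=H(x,s)+c$. By \eqref{eq:germs}, the transformation $h\mapsto H_c(\cdot,h)$ preserves continuous $\om$-psh germs on $Y$.

Fix $x\in Y^\reg$, coordinates $z$ centered at $x$, and normalize $\rho(0)=0$. We apply this to $h=s+{\rm Re}(z_1/\e)-\rho$ and set $z=\e\zeta$. The functions
$$
\zeta\longmapsto\rho(\e\zeta)+H_c\big(\e\zeta,\ s+{\rm Re}\,\zeta_1-\rho(\e\zeta)\big)
$$
are psh on a fixed neighborhood of $0$. As $\e\to0$ they converge uniformly to $H_c(x,s+{\rm Re}\,\zeta_1)$. Hence $H_c(x,\cdot)$ is convex. It is increasing and its inverse $H_{-c}(x,\cdot)$ is convex too, so it is affine.

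Set $\eta=H(x,\cdot)$ and $k=\eta^{-1}$. We have shown that locally
$$
k(\sigma+c)=A_c\,k(\sigma)+B_c,
$$
where $A_c>0$ and $B_c$ depend continuously on $c$. Averaging in $c$ shows that $k$ is smooth. Differentiating gives $k'(\sigma+c)=A_ck'(\sigma)$. Hence $k'>0$ and $k''=\alpha k'$ for a constant $\alpha$, that is, $\eta''=-\alpha(\eta')^2$.

If moreover $\phi(x)$ is a regular point of $Y'$, then by symmetry $\eta''=\alpha_1\eta'$ for a constant $\alpha_1$. Thus $\alpha\eta'=-\alpha_1$. Either $\alpha=0$ or $\eta'$ is constant, and in both cases $\eta$ is affine. Such points $x$ are dense in $Y$. Therefore $H(x,s)=A(x)s+B(x)$ on $D$, with $A>0$ and $B$ continuous.

Now $H_c(x,s)=s+c/A(x)$. Applying this transformation to the germs $s-\rho$, for both signs of $c$, we see that $1/A$ and $-1/A$ are psh. Since $Y$ is compact and connected, $A$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem D]
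Set $g=B\circ\phi^{-1}$ and, locally, $G=\rho'+g-\kappa\,\rho\circ\phi^{-1}$. By \eqref{eq:germs} and Lemma \ref{lem:Haffine}, a continuous function $h$ on a small open subset of $Y$ is psh if and only if $\kappa\,h\circ\phi^{-1}+G$ is psh. There is no longer any constraint on the values of $h$, since constants can be added near each point.

Replacing $h$ by $th$ and letting $t\to+\infty$, we find that $h\circ\phi^{-1}$ is psh whenever $h$ is. By symmetry, $\phi$ identifies the continuous psh functions on $Y$ and on $Y'$. Taking $h=0$ shows that $G$ is psh. Taking $h=-\kappa^{-1}G\circ\phi$ shows that $-G\circ\phi$ is psh, hence so is $-G$. As $Y'$ is normal, $G$ is locally the real part of a holomorphic function \cite[Lemma 4.6.1]{BG13}.

Let $x\in Y^\reg$, let $f$ be a holomorphic germ at $\phi(x)$, and set $\xi=f\circ\phi$. The real and imaginary parts of $\xi$ and $\xi^2$ are pluriharmonic, so
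$$
0=\partial\bar\partial(\xi^2)=2\,\partial\xi\wedge\bar\partial\xi .
$$
By analyticity $\xi$ is holomorphic or antiholomorphic. A vector space is not the union of two proper subspaces, so the same alternative holds for all $f$. Thus $\phi$ is holomorphic or antiholomorphic near $x$, and not both since it is injective. The type is constant on the connected set $Y^\reg$. By normality, the homeomorphism $\phi$ is a holomorphic or antiholomorphic isomorphism. It follows that $g$ is smooth and that $(\phi,g)$ is an isomorphism of ratio $\kappa$.

By \eqref{eq:H}, $Fv=\kappa\,v\circ\phi^{-1}+g$ for all $v\in\HH$ with $\|v-u\|_\infty<r$. The triple $(\kappa,\phi,g)$ is determined by the restriction of $F$ to any uniform neighborhood of $u$ in $\HH$. It is therefore locally constant along segments in $\HH\cap U$, and independent of $u$ by Lemma \ref{lem:dense}. The formula extends from $\HH\cap U$ to $U$ by continuity.
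\end{proof}

\section{Rigidity}\label{sec:rigidity}

Objects attached to $(Y',\om')$ carry a prime. The maps in Theorems A and B will be identified on small balls. This is enough: if two maps of the form $\kappa\,u\circ\phi^{-1}+g+\beta E(u)$ agree on an open set, then testing them on $u+f$, with $u\in\HH$ and $f\in\DD$ small, shows that they have the same $\kappa,\phi,\beta,g$. The data are thus locally constant, hence constant on the connected set $U$.

\subsection{Maps preserving geodesics}

Let $F$ be as in Theorem B, and let $\Omega\subset U$ be a ball on which $F$ is bi-Lipschitz. Then $F(\Omega)$ is open and geodesically convex, and $F^{-1}$ preserves its geodesics.

\begin{lem}\label{lem:Theta}
There is a bi-Lipschitz bijection $\Theta:\MM^p\to\MM^q$ such that
$$
\lambda'(Fu,Fv)=\Theta(\lambda(u,v))\qquad\text{for all }u,v\in\Omega .
$$
It is additive, positively homogeneous, and commutes with $f\mapsto\check f$. Moreover $f\prec g$ if and only if $\Theta f\prec\Theta g$, and $\int\Theta f=c\int f$ for a constant $c\neq0$.
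\end{lem}

\begin{proof}
By Proposition \ref{prop:spectrum}, $(u,v)\mapsto\int_0^a\lambda'(Fu,Fv)$ is a gauge on $\Omega$ for each $a\in[0,1]$. By Theorem C it equals $\Lambda_a\circ\lambda$. For $a=1$, Corollary \ref{cor:affine} applied to $E'\circ F$ gives $\Lambda_1(f)=c\int f$.

Fix $u\in\HH_0\cap\Omega$. The map $v\mapsto\lambda'(Fu,Fv)\in L^q(0,1)$ is Lipschitz, and homogeneous along the geodesics starting from $u$. The first paragraph of the proof of Lemma \ref{lem:L} applies to it. Hence
$$
T(f)=\lim_{t\to0^+}t^{-1}\lambda'(Fu,F(u+tf)),\qquad f\in\DD,
$$
exists and extends to a Lipschitz map $T:L^p(\MA(u))\to\MM^q$. It satisfies $\int_0^aT(f)=\Lambda_a(f^*)$. Identifying $(Y,\MA(u))$ with $(0,1)$ and restricting $T$ to $\MM^p$, we obtain a Lipschitz map $\Theta:\MM^p\to\MM^q$ with
$$
\int_0^a\Theta f=\Lambda_a(f).
$$
This proves the formula for $\lambda'(Fu,Fv)$.

The same construction for $F^{-1}$ gives a Lipschitz map $\Theta':\MM^q\to\MM^p$. Both maps are positively homogeneous. By \eqref{eq:densecone} and Proposition \ref{prop:spectrum}(i), they are inverse to each other and commute with $f\mapsto\check f$. Since $\Theta$ is onto, $c\neq0$.

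The $\Lambda_a$ are sublinear and monotone for $\prec$, and $\Lambda_1$ is linear. So $\Theta$ is monotone for $\prec$, and $\Theta(f+g)\prec\Theta f+\Theta g$. The same holds for $\Theta'$, whence $\Theta'(\Theta f+\Theta g)\prec f+g$. Applying $\Theta$ gives $\Theta f+\Theta g\prec\Theta(f+g)$. Thus $\Theta$ is additive.
\end{proof}

\begin{lem}\label{lem:classify}
One has $p=q$. There is $\kappa>0$ such that either $\Theta f=\kappa f$ for all $f$ of mean zero, or $\Theta f=\kappa\check f$ for all $f$ of mean zero. Moreover $\Theta(1)=c$.
\end{lem}

\begin{proof}
The nonincreasing functions $\Theta(1)$ and $\Theta(-1)$ add up to zero. They are therefore constant, and $\Theta(1)=c$.

The map $\Theta$ is an isomorphism between the subcones of functions of mean zero. The extremal rays of these subcones are spanned by the two-valued functions
$$
e_a=\mathbf 1_{(0,a)}-a,\qquad 0<a<1 .
$$
Hence $\Theta e_a=\kappa(a)\,e_{\sigma(a)}$, where $\kappa(a)>0$ and $\sigma$ is a bijection of $(0,1)$.

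Let $m(a,b)$ be the least $t>0$ such that $e_a\prec te_b$. The primitive of $e_b$ is the tent function $x\mapsto\min(b,x)-bx$, so
$$
m(a,b)=\frac{a(1-a)}{\min(a,b)-ab}.
$$
Setting $\theta(a)=\log\frac a{1-a}$, we get $m(a,b)\,m(b,a)=e^{|\theta(a)-\theta(b)|}$. Since $\Theta$ and its inverse preserve $\prec$,
\begin{equation}\label{eq:m}
m(a,b)=\frac{\kappa(a)}{\kappa(b)}\,m(\sigma(a),\sigma(b)).
\end{equation}
Thus $\sigma$ is an isometry of the real line in the coordinate $\theta$. It commutes with $a\mapsto1-a$, because $\check e_a=e_{1-a}$. So either $\sigma(a)=a$ for all $a$, or $\sigma(a)=1-a$ for all $a$.

In both cases $m(\sigma(a),\sigma(b))=m(a,b)$, and \eqref{eq:m} shows that $\kappa(a)$ is constant. The formula for $\Theta$ follows, since positive combinations of the $e_a$ are dense among the elements of $\MM^p$ of mean zero. As $\Theta$ is onto, we get $\MM^p=\MM^q$, that is $p=q$.
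\end{proof}

\begin{proof}[Proof of Theorem B]
For $\gamma\neq-1$, the map $S_\gamma(v)=v+\gamma E'(v)$ is a homeomorphism of $\E^p(Y',\om')$, and
$$
\lambda'(S_\gamma v,S_\gamma w)=\lambda'(v,w)+\gamma\int\lambda'(v,w).
$$
Choose $\gamma$ so that $(1+\gamma)c=\kappa$ in the first case of Lemma \ref{lem:classify}, and $(1+\gamma)c=-\kappa$ in the second. The map $F_1=S_\gamma\circ F$ then satisfies on $\Omega$, respectively,
$$
\lambda'(F_1u,F_1v)=\kappa\,\lambda(u,v)\qquad\text{or}\qquad\lambda'(F_1u,F_1v)=\kappa\,\lambda(v,u).
$$
By Proposition \ref{prop:spectrum}(i), $F_1$ preserves the order in the first case and reverses it in the second. The second case is excluded by Corollary \ref{cor:noreverse}.

By Theorem D, $F_1(u)=\kappa\,u\circ\phi^{-1}+g$ on $\Omega$; the ratio is $\kappa$, as one sees by adding a constant to $u$. Since $E'\circ F=cE+{\rm const}$, we conclude that $F(u)=\kappa\,u\circ\phi^{-1}+g+\beta E(u)$ with $\beta=c-\kappa$, after changing $g$ by a constant.
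\end{proof}

\subsection{Isometries}

\begin{proof}[Proof of Theorem A]
The map $F$ sends small balls onto balls of the same radius. We distinguish three cases.

\smallskip

{\it Assume that $p,q>1$.} By (E4), $F$ preserves geodesics on small balls, and Theorem B applies. We get $p=q$ and $\lambda'(Fu,Fv)=\kappa\lambda(u,v)+\beta\int\lambda(u,v)$. By \eqref{eq:densecone},
$$
\Big\|\kappa f+\beta\int f\Big\|_p=\|f\|_p\qquad\text{for all }f\in\MM^p .
$$
Functions of mean zero give $\kappa=1$, and $f=1$ gives $\beta\in\{0,-2\}$. If $\beta=-2$, we take $f=\mathbf 1_{(0,a)}$ with $a<1/2$ and find
$$
a(1-2a)^p+(1-a)(2a)^p=a .
$$
As $a\to0$ this reads $2^pa^p\sim2pa^2$, which forces $p=2$.

\smallskip

{\it Assume that exactly one of $p,q$ equals $1$.} Let $u\in\HH$ and $\e>0$. By (E3), every $w\in[u,u+2\e]$ with $E(w)=E(u)+\e$ is a $d_1$-midpoint of $u$ and $u+2\e$. There are many such $w$, for instance $u+\e+f-c$ with $f\in\DD$ small and a suitable constant $c$. On the other side midpoints are unique by (E4). So this case does not occur.

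\smallskip

{\it Assume that $p=q=1$.} Here $F$ need not a priori preserve geodesics. We show that $e=E'\circ F$ is nevertheless affine along the geodesics $(u_t)$ of a small ball $\Omega$. By (E3), if $\Omega$ is small enough we can set
$$
w_-=F^{-1}\big(P'(Fu_0,Fu_1)\big),\qquad w_+=F^{-1}\big(\max(Fu_0,Fu_1)\big).
$$
Again by (E3), for all $t$,
$$
d_1(w_-,u_t)\geq e(u_t)-e(w_-),\qquad d_1(u_t,w_+)\geq e(w_+)-e(u_t),
$$
with equalities for $t=0$ and $t=1$. The two left hand sides are convex in $t$ by (E4), and the sum of the right hand sides is constant. Hence both inequalities are equalities for all $t$. So $e(u_t)$ is both convex and concave.

Corollary \ref{cor:affine} gives $E'\circ F=cE+c'$ on $\Omega$. The functions $E$ and $E'$ are $1$-Lipschitz, and this constant is attained along translations, so $c=\pm1$. Since $u\leq v$ if and only if $d_1(u,v)=E(v)-E(u)$, the map $F$ preserves the order if $c=1$ and reverses it if $c=-1$. Corollary \ref{cor:noreverse} shows that $c=1$. Theorem D now gives $F(u)=\kappa\,u\circ\phi^{-1}+g$, and $\kappa=1$ because $d_1(u,u+\e)=\e$.
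\end{proof}

Let $\Aut^\pm(Y,\{\om\})$ be the group of holomorphic automorphisms of $Y$ which fix the Bott--Chern class $\{\om\}$, and of antiholomorphic ones which send it to $-\{\om\}$.

\begin{cor}\label{cor:group}
The metric spaces $(\HH,d_p)$ and $(\E^p,d_p)$ have the same isometry group. It is isomorphic to $\R\times\Aut^\pm(Y,\{\om\})$ if $p\neq2$, and to ${\rm Isom}(\R)\times\Aut^\pm(Y,\{\om\})$ if $p=2$.
\end{cor}

\begin{proof}
An isometry of $\HH$ extends to the completion $\E^p$. Conversely the maps of Theorem A preserve $\HH$, and they are isometries. For $u\mapsto u-2E(u)$ this is because $\|f-2\int f\|_2=\|f\|_2$.

Given $\phi\in\Aut^\pm(Y,\{\om\})$, the function $g$ is unique up to a constant. There is exactly one choice for which $u\mapsto u\circ\phi^{-1}+g$ preserves $E$. This defines an action of $\Aut^\pm(Y,\{\om\})$ which commutes with translations and with $u\mapsto u-2E(u)$.
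\end{proof}

We conclude with a birational consequence. A smooth projective variety $X$ of general type has a canonical model \cite{BCHM10}, which is a normal projective variety with ample canonical class. Let $\E^p_{\rm can}(X)$ be the finite energy space of this class. Two such varieties are birational if and only if their canonical models are isomorphic, so Theorem A yields:

\begin{cor}
Let $X,X'$ be smooth projective varieties of general type and positive dimension. Some ball of $\E^p_{\rm can}(X)$ is isometric to some ball of $\E^p_{\rm can}(X')$ if and only if $X'$ is birational to $X$ or to its complex conjugate.
\end{cor}

\begin{thebibliography}{BCHM10}

\bibitem[AM09]{AM09} S.~Artstein-Avidan, V.~Milman, \emph{The concept of duality in convex analysis, and the characterization of the Legendre transform}, Ann. of Math. 169 (2009).

\bibitem[BDL17]{BDL17} R.~Berman, T.~Darvas, C.~H.~Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).

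\bibitem[Ber18]{Ber18} B.~Berndtsson, \emph{Probability measures associated to geodesics in the space of K\"ahler metrics}, in: Algebraic and analytic microlocal analysis, Springer, 2018.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BK07]{BK07} Z.~B\l ocki, S.~Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[BG13]{BG13} S.~Boucksom, V.~Guedj, \emph{Regularizing properties of the K\"ahler--Ricci flow}, in: An introduction to the K\"ahler--Ricci flow, Lecture Notes in Math. 2086, Springer, 2013.

\bibitem[Che00]{Che00} X.~X.~Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000).

\bibitem[CC18]{CC18} X.~X.~Chen, J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics, general automorphism group}, arXiv:1801.05907.

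\bibitem[ChC25]{ChC25} Y.-W.~L.~Cho, Y.-J.~Choi, \emph{Continuity of solutions to complex Monge--Amp\`ere equations on compact K\"ahler spaces}, Math. Ann. (2025).

\bibitem[CM21]{CM21} J.~Chu, N.~McCleerey, \emph{$C^{1,1}$ regularity of geodesics of singular K\"ahler metrics}, J. London Math. Soc. 104 (2021).

\bibitem[CGZ13]{CGZ13} D.~Coman, V.~Guedj, A.~Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. 676 (2013).

\bibitem[Dar15]{Dar15} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).

\bibitem[Dar17]{Dar17} T.~Darvas, \emph{Metric geometry of normal K\"ahler spaces, energy properness, and existence of canonical metrics}, Int. Math. Res. Not. (2017).

\bibitem[Dar21]{Dar21} T.~Darvas, \emph{The isometries of the space of K\"ahler metrics}, J. Eur. Math. Soc. 23 (2021).

\bibitem[DL20]{DL20} T.~Darvas, C.~H.~Lu, \emph{Geodesic stability, the space of rays and uniform convexity in Mabuchi geometry}, Geom. Topol. 24 (2020).

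\bibitem[DG18]{DG18} E.~Di Nezza, V.~Guedj, \emph{Geometry and topology of the space of K\"ahler metrics on singular varieties}, Compos. Math. 154 (2018).

\bibitem[DNL20]{DNL20} E.~Di Nezza, C.~H.~Lu, \emph{$L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. 45 (2020).

\bibitem[Don99]{Don99} S.~K.~Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999).

\bibitem[Kap47]{Kap47} I.~Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. 53 (1947).

\bibitem[Kat73]{Kat73} A.~Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR Izv. 7 (1973).

\bibitem[Lem19]{Lem19} L.~Lempert, \emph{Isometries in spaces of K\"ahler potentials}, Ann. Polon. Math. 123 (2019).

\bibitem[Lem22a]{Lem22a} L.~Lempert, \emph{The principle of least action in the space of K\"ahler potentials}, Math. Res. Lett. 29 (2022).

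\bibitem[Lem22b]{Lem22b} L.~Lempert, \emph{On the adjoint action of the group of symplectic diffeomorphisms}, Pure Appl. Math. Q. 18 (2022).

\bibitem[Lyt12]{Lyt12} A.~Lytchak, \emph{Affine images of Riemannian manifolds}, Math. Z. 270 (2012).

\bibitem[Mab87]{Mab87} T.~Mabuchi, \emph{Some symplectic geometry on compact K\"ahler manifolds, I}, Osaka J. Math. 24 (1987).

\bibitem[OW05]{OW05} Y.~Ostrover, R.~Wagner, \emph{On the extremality of Hofer's metric on the group of Hamiltonian diffeomorphisms}, Int. Math. Res. Not. (2005).

\bibitem[Ric68]{Ric68} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).

\bibitem[Roy71]{Roy71} H.~L.~Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in: Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66, 1971.

\bibitem[Sem92]{Sem92} S.~Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992).

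\bibitem[Sza81]{Sza81} Z.~I.~Szab\'o, \emph{Positive definite Berwald spaces}, Tensor (N.S.) 35 (1981).

\end{thebibliography}

\end{document}
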